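\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\widetilde c}
\newcommand{\Bes}[1]{\mathcal{B}^{#1}_{2\infty}}
\newcommand{\W}{\mathcal{W}}

\title{A short proof of the maxiset theorem\\
for wavelet estimators of the copula density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autin, Le Pennec and Tribouley determined the maxisets of three rank-based
wavelet estimators of a bounded copula density: linear, locally thresholded and
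globally thresholded. We give a short, self-contained proof of their theorem, in
every dimension $d\ge2$ and for every regularity $s>0$. The ranks are handled by
one application of Bernstein's inequality to an upper envelope of each wavelet.
The triangle inequality then gives both implications for both thresholding
rules. The proof also covers wavelets of bounded variation. Last, we show that
the linear and the global estimators have the same maxiset.
\end{abstract}

\noindent\emph{Key words:} copula density, ranks, wavelet thresholding, maxiset,
weak Besov space.

\section{Introduction}

Copulas separate the dependence structure of a random vector from its marginal
laws. Their use rests on the following result \cite{Sklar}.

\begin{theorem}[Sklar]
Every distribution function $H$ on $\R^d$, $d\ge2$, with continuous margins
$F_1,\dots,F_d$ can be written $H(x)=C(F_1(x_1),\dots,F_d(x_d))$ for exactly one
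distribution function $C$ on $[0,1]^d$ with uniform margins.
\end{theorem}

Let $X_i=(X_i^1,\dots,X_i^d)$, $1\le i\le n$, be independent with law $H$. We
suppose that $C$ has a density $c$, the \textbf{copula density}. The vectors
\[
U_i=\bigl(F_1(X_i^1),\dots,F_d(X_i^d)\bigr)
\]
are independent with density $c$, but they are not observed. Estimators use the
normalized ranks
\[
V_i=\frac1n\,(R_i^1,\dots,R_i^d),\qquad R_i^m=\#\{l:\ X_l^m<X_i^m\},
\]
which are dependent.

Genest, Masiello and Tribouley \cite{GMT} studied the linear wavelet estimator
built on the $V_i$. Autin, Le Pennec and Tribouley \cite{ALT} carried over to
this model the \textbf{local} thresholding rule of \cite{DJKP96} and the
\textbf{global} rule of \cite{KPT}. Their main result, Theorem~4 of \cite{ALT},
identifies for each of the three estimators all the bounded copula densities at
which the quadratic risk is $O((\log n/n)^{2s/(2s+d)})$. (Our references to
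\cite{ALT} are to its arXiv version.)

The proof in \cite{ALT}, the only one we know, compares the thresholded estimator
with an oracle built on the $U_i$. The difference between two coefficients is
expanded into $2^d-1$ products, which are treated with Taylor expansions and
three technical lemmas. The difference between the two estimators is then split
into four sums. The risk bound for the oracle and the upper bound in the linear
case are referred to other papers, and the global case is treated by analogy. In
related problems, Seck and Mamane \cite{SM} use the same product expansion, while
Gayraud and Tribouley \cite{GT} split the sample.

The proof given here needs no oracle and no expansion. It has two steps.
\begin{enumerate}
\item With high probability, every $V_i$ is within $2\sqrt{\log n/n}$ of $U_i$.
For a wavelet $g$, let $g^+(u)$ be the maximum of $g$ within that distance of
$u$. Then $g(V_i)\le g^+(U_i)$, and the variables $g^+(U_i)$ are independent.
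Bernstein's inequality shows that, on one event of high probability, all the
coefficients in use have error $O(\sqrt{\log n/n})$.
\item On that event, the triangle inequality bounds the loss from above and from
below by the quantities that define the maxiset.
\end{enumerate}
The only probabilistic results we quote are the inequalities of Bernstein and of
Dvoretzky, Kiefer and Wolfowitz.

Both steps have antecedents. P\'al, P\'oczos and Szepesv\'ari \cite{PPS}, among
others, treat ranks as a uniformly small perturbation of the $U_i$. The envelope
$g^+$ is a bracket in the sense of empirical process theory. It plays the part of
the deterministic framing sets used for rank statistics of extremes by Einmahl,
de Haan and Piterbarg \cite{EHP} and by Cl\'emen\c{c}on et al.\ \cite{CJLSS}.
The analysis of thresholding under uniformly bounded noise comes from Donoho et
al.\ \cite{DJKP95}. The link between thresholding and weak Besov spaces,
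including the equivalence in Lemma~\ref{equiv}, comes from Cohen et al.\
\cite{CDKP}; see \cite{AFS} for general block rules. Our contribution is to
notice that, for $d\ge2$, the envelope is accurate enough at every level up to
the finest one, so that these elementary ideas prove the whole theorem.

Sections 2 and 3 describe the basis and the estimators. Section 4 states the rate
over Besov spaces and Section 5 states the maxiset theorem. Section 6 contains
the proofs, apart from the first step above, which is in the Appendix.

\section{Wavelet setting}

Let $\psi^0=\phi$ and $\psi^1=\psi$ be the scaling function and the wavelet of an
orthonormal multiresolution analysis \cite{Dau}, both vanishing outside $[0,L]$,
with $L\ge1$. We assume that they are Lipschitz. This includes the continuously
differentiable wavelets of \cite{ALT}.\footnote{Regularity of $\psi$ alone is
enough. Solving the finite relation $\psi(x)=\sum_kb_k\phi(2x-k)$ for its first
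nonzero term expresses $\phi(y)$ through $\psi$ and $\phi(y-1),\phi(y-2),\dots$
Hence $\phi$ inherits the regularity of $\psi$ on $(-\infty,1)$, then on
$(-\infty,2)$, and so on.} For $j\ge0$, $k\in\Z^d$ and $\epsilon\in\{0,1\}^d$,
put
\[
\psi^\epsilon_{j,k}(u)=2^{jd/2}\prod_{m=1}^d\psi^{\epsilon_m}(2^ju_m-k_m).
\]
For each $j_0$, the functions $\psi^0_{j_0,k}$, together with the
$\psi^\epsilon_{j,k}$ for $j\ge j_0$ and $\epsilon\ne0$, form an orthonormal
basis of $L_2(\R^d)$. We extend functions on $[0,1]^d$ by zero and write
$c^\epsilon_{j,k}=\int c\,\psi^\epsilon_{j,k}$.

The function $\psi^\epsilon_{j,k}$ vanishes on $[0,1]^d$ unless $k$ belongs to
$\mathcal K_j=\Z^d\cap[-L,2^j]^d$. We always restrict $k$ to this set, and note
that
\begin{equation}\label{count}
\#\mathcal K_j\le(3L)^d\,2^{jd}.
\end{equation}
Let $|\cdot|$ be the maximum norm on $\R^d$. Each $g=\pm\psi^\epsilon_{j,k}$
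vanishes outside a cube of side $L2^{-j}$ and satisfies
\begin{equation}\label{size}
|g(u)|\le K2^{jd/2},\qquad |g(u)-g(v)|\le K2^{jd/2}\,2^j|u-v|,
\end{equation}
where $K$ depends only on $d$, $\phi$ and $\psi$.

\section{Estimation procedures}

The coefficient $c^\epsilon_{j,k}=\E\,\psi^\epsilon_{j,k}(U_1)$ is estimated by
\[
\tc^{\,\epsilon}_{j,k}=\frac1n\sum_{i=1}^n\psi^\epsilon_{j,k}(V_i).
\]
We use the tuning of \cite{ALT}. For $n\ge2$, $s>0$ and $\kappa>0$, put
\[
h_n=\sqrt{\frac{\log n}{n}},\qquad \lambda_n=\sqrt\kappa\,h_n,
\]
and let $j_n^*$, $j_n$, $J_n$ be the smallest integers such that
\[
2^{j_n^*}\ge\Bigl(\frac n{\log n}\Bigr)^{1/(2s+d)},\qquad
2^{j_n}\ge(\log n)^{1/d},\qquad
2^{J_n}\ge\Bigl(\frac n{\log n}\Bigr)^{1/d}.
\]
Both $j_n^*$ and $j_n$ are at most $J_n$. The \textbf{linear estimator} is
\[
\tc_L=\sum_k\tc^{\,0}_{j_n^*,k}\,\psi^0_{j_n^*,k}.
\]
The \textbf{hard thresholding estimators} have the form
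\[
\sum_k\tc^{\,0}_{j_n,k}\,\psi^0_{j_n,k}
+\sum_{j=j_n}^{J_n}\sum_{\epsilon\ne0}\sum_k
\omega^\epsilon_{j,k}\,\tc^{\,\epsilon}_{j,k}\,\psi^\epsilon_{j,k}.
\]
The local estimator $\tc_{HL}$ and the global estimator $\tc_{HG}$ correspond
respectively to
\[
\omega^\epsilon_{j,k}=\one\bigl\{|\tc^{\,\epsilon}_{j,k}|>\lambda_n\bigr\}
\qquad\text{and}\qquad
\omega^\epsilon_{j,k}
=\one\Bigl\{\sum_{l}(\tc^{\,\epsilon}_{j,l})^2>L^d2^{jd}\lambda_n^2\Bigr\}.
\]
Neither of them depends on $s$.

\section{Minimax Results}

\subsection{Besov spaces}

For $c\in L_2([0,1]^d)$, let
\[
T(J)=\sum_{j>J}\sum_{\epsilon\ne0}\sum_k(c^\epsilon_{j,k})^2 .
\]

\begin{definition}[Strong Besov spaces]
For $s>0$, we write $c\in\Bes{s}$ when $\sup_{J\ge0}2^{2Js}T(J)<\infty$.
\end{definition}

\subsection{Optimality}

Our target rate is
\[
\rho_n=\Bigl(\frac{\log n}{n}\Bigr)^{2s/(2s+d)},
\]
the classical minimax rate of density estimation at regularity $s$, up to the
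logarithm. The following statement, Theorem~2 of \cite{ALT}, will follow from the
results of the next section.

\begin{theorem}\label{minimax}
Let $s>0$ and let $c\in\Bes{s}\cap L_\infty$ be a copula density. If $\kappa$ is
large enough, then $\E\|\tc_{HL}-c\|_2^2$ and $\E\|\tc_{HG}-c\|_2^2$ are
$O(\rho_n)$.
\end{theorem}

\section{Maxiset Results}

The \textbf{maxiset} of an estimator is the set of all $c$ at which its quadratic
risk is $O(\rho_n)$. To describe it we need a second family of spaces.

\subsection{Weak Besov spaces}

We partition the indices $(j,k,\epsilon)$ with $\epsilon\ne0$ into
\textbf{blocks} $B$, with weights $w_B$, in one of two ways.
\begin{itemize}
\item \emph{Local blocks:} $B$ is a single index, and $w_B=1$.
\item \emph{Global blocks:} $B=\{j\}\times\mathcal K_j\times\{\epsilon\}$, and
$w_B=2^{jd}$.
\end{itemize}
In both cases a block has a level $j(B)$, and the blocks of level at most $J$
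have total weight $O(2^{Jd})$. For an array $x=(x^\epsilon_{j,k})$, define the
seminorm
\[
|x|_B=\Bigl(\frac1{w_B}\sum_{(j,k,\epsilon)\in B}(x^\epsilon_{j,k})^2\Bigr)^{1/2}.
\]
We apply it to the arrays $c=(c^\epsilon_{j,k})$ and
$\tc=(\tc^{\,\epsilon}_{j,k})$. The energy of the small blocks and the weight of
the large ones are
\[
S(\lambda)=\sum_Bw_B|c|_B^2\,\one\{|c|_B\le\lambda\},\qquad
N(\lambda)=\sum_Bw_B\,\one\{|c|_B>\lambda\}.
\]

\begin{definition}[Weak Besov spaces]
Let $0<r<2$. The space $\W_L(r)$, respectively $\W_G(r)$, consists of the
$c\in L_2([0,1]^d)$ such that $\sup_{0<\lambda\le1}\lambda^{r-2}S(\lambda)<\infty$
for the local, respectively global, blocks.
\end{definition}

These are the spaces of \cite[Definitions 2 and 3]{ALT}. The second description
given there, $\sup_{0<\lambda\le1}\lambda^rN(\lambda)<\infty$, is equivalent by
Lemma~\ref{equiv} below. From now on we set
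\[
r=\frac{2d}{2s+d},\qquad \sigma=\frac{ds}{2s+d}<s .
\]

\begin{proposition}\label{spaces}
For every $s>0$, we have $\W_G(r)=\Bes{s}\subsetneq\Bes{\sigma}\cap\W_L(r)$ as
subspaces of $L_2([0,1]^d)$.
\end{proposition}

\subsection{Performances and comparison of the procedures}

The main theorem is the following one, which is Theorem~4 of \cite{ALT}.

\begin{theorem}\label{main}
Let $d\ge2$ and let $c\in L_\infty$ be a copula density. There is a $\kappa_0$,
depending only on $d$, the wavelets and $\|c\|_\infty$, such that for all
$\kappa\ge\kappa_0$ and all $s>0$,
\begin{align}
\sup_{n\ge2}\rho_n^{-1}\,\E\|\tc_L-c\|_2^2<\infty
&\iff c\in\Bes{s},\label{eqL}\\
\sup_{n\ge2}\rho_n^{-1}\,\E\|\tc_{HL}-c\|_2^2<\infty
&\iff c\in\Bes{\sigma}\cap\W_L(r),\label{eqHL}\\
\sup_{n\ge2}\rho_n^{-1}\,\E\|\tc_{HG}-c\|_2^2<\infty
&\iff c\in\Bes{\sigma}\cap\W_G(r).\label{eqHG}
\end{align}
\end{theorem}

Its proof does not use Proposition~\ref{spaces}. Together, the two results give
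Theorem~\ref{minimax} and the following comparison.

\begin{coro}\label{compare}
Under the assumptions of Theorem~\ref{main}, $\tc_{HG}$ attains the rate $\rho_n$
at $c$ if and only if $\tc_L$ does. In that case $\tc_{HL}$ attains it too.
\end{coro}

Corollary~5.1 of \cite{ALT} states that the maxiset of $\tc_L$ is strictly
smaller than that of $\tc_{HG}$. With the definitions given there, the two are in
fact equal. The advantage of $\tc_{HG}$ over $\tc_L$ is that it does not require
$s$ to be known.

\section{Proofs}

The letter $K$ stands for finite constants whose value may vary. They never
depend on $n$, on $\lambda$ or on the wavelet indices. In Proposition~\ref{dev}
and in the Appendix they depend only on $d$, the wavelets and $\|c\|_\infty$.
Elsewhere they may also depend on $s$, $\kappa$ and $c$. All the risks are
finite, so only large $n$ matter, and we assume $n\ge3$.

\subsection{Preliminaries}

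The next statement, proved in the Appendix, is all that we need to know about the
ranks.

\begin{proposition}\label{dev}
Let $c\in L_\infty$ be a copula density. There is an $A$, depending only on $d$,
the wavelets and $\|c\|_\infty$, such that the event
\[
\Omega_n=\bigl\{\,|\tc^{\,\epsilon}_{j,k}-c^\epsilon_{j,k}|\le Ah_n
\ \text{ for all } j\le J_n,\ k\in\mathcal K_j,\ \epsilon\in\{0,1\}^d\,\bigr\}
\]
satisfies $\PP(\Omega_n^c)\le Kn^{-3}$.
\end{proposition}

Let $\widetilde f$ be any of the three estimators. Since $2^{J_nd}\le2^dn$,
(\ref{count}) and (\ref{size}) show that $\widetilde f$ has at most $Kn$
coefficients, each bounded by $K\sqrt n$. Hence $\|\widetilde f-c\|_2^2\le Kn^2$,
and
\begin{equation}\label{bad}
\E\bigl[\|\widetilde f-c\|_2^2\,\one_{\Omega_n^c}\bigr]\le K/n .
\end{equation}

\begin{lemma}\label{equiv}
Let $c\in L_2([0,1]^d)$. For either system of blocks,
$S(\lambda)=O(\lambda^{2-r})$ on $(0,1]$ if and only if
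$N(\lambda)=O(\lambda^{-r})$ on $(0,1]$.
\end{lemma}

\begin{proof}
Integrating block by block, we get
\begin{equation}\label{ident}
S(\lambda)+\lambda^2N(\lambda)=\sum_Bw_B\min(|c|_B,\lambda)^2
=2\lambda^2\int_\lambda^\infty\frac{S(t)}{t^3}\,dt
=2\int_0^\lambda tN(t)\,dt .
\end{equation}
A bound $S(t)\le Kt^{2-r}$ on $(0,1]$ extends to all $t>0$, because
$S\le\|c\|_2^2$. Since $0<r<2$, either hypothesis therefore makes (\ref{ident})
$O(\lambda^{2-r})$ on $(0,1]$, and this implies the other one.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\kappa_0=4\cdot3^dA^2$. Put $\mu_n=\lambda_n/2$ in the local case and
$\mu_n=L^{d/2}\lambda_n/2$ in the global case, and let $\W(r)$ be the
corresponding weak Besov space. The choice of the parameters gives
\[
\rho_n\asymp2^{-2sj_n^*}\asymp2^{dj_n^*}h_n^2\asymp2^{-2\sigma J_n}
\asymp\mu_n^{2-r},\qquad 1/n\le h_n^2\log n=O(\rho_n).
\]
Since $h_n\to0$ and $h_{n+1}/h_n\to1$, the sequences $j_n^*$ and $J_n$ take every
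large integer value, and every small $\lambda$ lies in some interval
$[\mu_n/2,\mu_n]$. Moreover $S$ is nondecreasing, and $S$ and $T$ are bounded.
Consequently
\begin{equation}\label{dict}
\begin{aligned}
c\in\Bes{s}&\iff T(j_n^*-1)=O(\rho_n),\\
c\in\Bes{\sigma}&\iff T(J_n)=O(\rho_n),\\
c\in\W(r)&\iff S(\mu_n)=O(\rho_n).
\end{aligned}
\end{equation}

\subsubsection{Proof of Equivalence (\ref{eqL})}

By Parseval's identity,
\[
\|\tc_L-c\|_2^2=\sum_k(\tc^{\,0}_{j_n^*,k}-c^0_{j_n^*,k})^2+T(j_n^*-1).
\]
On $\Omega_n$ the sum is at most $K2^{dj_n^*}h_n^2\le K\rho_n$. With (\ref{bad}),
this gives $\E\|\tc_L-c\|_2^2=T(j_n^*-1)+O(\rho_n)$. We conclude by
(\ref{dict}).\qed

\subsubsection{Proof of Equivalences (\ref{eqHL}) and (\ref{eqHG})}

Let $\tc_H$ be either thresholding estimator, and use the corresponding blocks. A
block with $j_n\le j(B)\le J_n$ is kept exactly when $|\tc\,|_B>2\mu_n$. Put
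$e_B=|\tc-c|_B$ if $B$ is kept and $e_B=|c|_B$ if it is discarded. By Parseval's
identity,
\begin{equation}\label{pars}
\|\tc_H-c\|_2^2=\sum_k(\tc^{\,0}_{j_n,k}-c^0_{j_n,k})^2
+\sum_{j_n\le j(B)\le J_n}w_Be_B^2+T(J_n).
\end{equation}

Work on $\Omega_n$. For the blocks in this sum, $|\tc-c|_B$ is at most $Ah_n$ in
the local case and, by (\ref{count}), at most $(3L)^{d/2}Ah_n$ in the global
case. Since $\kappa\ge\kappa_0$, we have $|\tc-c|_B\le\mu_n$ in both cases. By
the triangle inequality, a block with $|c|_B\le\mu_n$ is discarded, and a
discarded block has $|c|_B\le3\mu_n$. Thus
\[
e_B=|c|_B\quad\text{if }|c|_B\le\mu_n,\qquad\qquad
e_B\le3\mu_n\quad\text{if }|c|_B>\mu_n .
\]
Because $2^{j_nd}\le2^d\log n$, the first sum in (\ref{pars}) is at most
$Kh_n^2\log n$, and so is the contribution of the levels $j<j_n$ to $S(\mu_n)$.
The levels $j>J_n$ contribute at most $T(J_n)$ to $S(\mu_n)$. Hence, on
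$\Omega_n$,
\begin{equation}\label{sandwich}
S(\mu_n)-Kh_n^2\log n\ \le\ \|\tc_H-c\|_2^2\ \le\
S(\mu_n)+9\mu_n^2N(\mu_n)+T(J_n)+Kh_n^2\log n .
\end{equation}

If $c\in\Bes{\sigma}\cap\W(r)$, the right-hand side is $O(\rho_n)$ by
(\ref{dict}) and Lemma~\ref{equiv}. By (\ref{bad}), so is the risk.

Conversely, (\ref{pars}) and the left-hand side of (\ref{sandwich}) give
\[
T(J_n)\le\E\|\tc_H-c\|_2^2,\qquad
\PP(\Omega_n)\,S(\mu_n)\le\E\|\tc_H-c\|_2^2+Kh_n^2\log n .
\]
Recall that $\PP(\Omega_n)\to1$. If the risk is $O(\rho_n)$, then so are $T(J_n)$
and $S(\mu_n)$, and (\ref{dict}) yields $c\in\Bes{\sigma}\cap\W(r)$.\qed

\subsection{Proof of Proposition \ref{spaces}}

Let $c\in\Bes{s}$ and $0<\lambda\le1$. Choose $J\ge0$ with
$2^J\le\lambda^{-2/(2s+d)}<2^{J+1}$. For either system of blocks,
\[
S(\lambda)\le K2^{Jd}\lambda^2+T(J)\le K\lambda^{2-r}.
\]
So $\Bes{s}$ is contained in $\W_L(r)$ and in $\W_G(r)$. It is also contained in
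$\Bes{\sigma}$, since $\sigma<s$.

Now let $c\in\W_G(r)$, so that $S(t)\le Kt^{2-r}$ for all $t>0$. If $B$ is a
global block with $|c|_B>0$, the choice $t=|c|_B$ gives $w_B|c|_B^r\le K$.
Therefore
\[
\sum_k(c^\epsilon_{j,k})^2=w_B|c|_B^2\le Kw_B^{1-2/r}=K2^{-2js}.
\]
Summing over $\epsilon\ne0$ and $j>J$ shows that $c\in\Bes{s}$.

Last, fix $\epsilon\ne0$ and consider
$\sum_{j\ge\log_2L}2^{-\sigma j}\psi^\epsilon_{j,0}$, which is supported in
$[0,1]^d$. For this function $T(J)\asymp2^{-2\sigma J}$, and
$N(\lambda)=O(\log(2/\lambda))$ on $(0,1]$ for the local blocks. It belongs to
$\Bes{\sigma}\cap\W_L(r)$ by Lemma~\ref{equiv}, and not to $\Bes{s}$.\qed

\section{Appendix}

\subsection{Two classical inequalities}

\noindent\textbf{Dvoretzky--Kiefer--Wolfowitz inequality} \cite{Massart}. If $G$
is the empirical distribution function of $n$ independent uniform variables on
$[0,1]$, then for $x>0$,
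\[
\PP\Bigl(\sup_{0\le t\le1}|G(t)-t|>x\Bigr)\le2e^{-2nx^2}.
\]

\noindent\textbf{Bernstein's inequality} \cite[Chapter 2]{BLM}. If
$Y_1,\dots,Y_n$ are independent and identically distributed, with $|Y_1|\le a$
and $\E Y_1^2\le v$, then for $x>0$,
\[
\PP\Bigl(\frac1n\sum_{i=1}^nY_i>\E Y_1+x\Bigr)
\le\exp\Bigl(-\frac{nx^2}{2v+2ax}\Bigr).
\]

\subsection{Proof of Proposition \ref{dev}}

Write $h=h_n$. For each $m$, the variables $U_1^m,\dots,U_n^m$ are independent
and uniform. Almost surely they are distinct and ordered like
$X_1^m,\dots,X_n^m$. So $V_i^m$ is the left limit at $U_i^m$ of their empirical
distribution function. By the Dvoretzky--Kiefer--Wolfowitz inequality, the event
\[
D=\Bigl\{\max_{i\le n}|V_i-U_i|\le2h\Bigr\}
\]
satisfies $\PP(D^c)\le2dn^{-8}$.

Fix $g=\pm\psi^\epsilon_{j,k}$ with $j\le J_n$, and put $b=2^{jd/2}$. The
assumption $d\ge2$ and the choice of $J_n$ give
\begin{equation}\label{key}
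2^j\le b\le2^{d/2}/h .
\end{equation}
Introduce the \textbf{envelope}
\[
g^+(u)=\max_{|v-u|\le2h}g(v),
\]
a deterministic continuous function. Both $g$ and $g^+$ vanish outside a cube $I$
of side $L2^{-j}+4h$. By (\ref{key}) this side is at most $K2^{-j}$, and since
$c$ is bounded, $\PP(U_1\in I)\le Kb^{-2}$. By (\ref{size}) and (\ref{key}),
\[
|g^+|\le Kb\,\one_I,\qquad g^+-g\le Kb\,2^jh\,\one_I\le Kb^2h\,\one_I .
\]
It follows that, for a constant $K_0\ge1$ independent of $g$ and $n$,
\begin{equation}\label{three}
|g^+|\le K_0/h,\qquad \E\,g^+(U_1)^2\le K_0,\qquad
\E\,g^+(U_1)\le\E\,g(U_1)+K_0h .
\end{equation}

Apply Bernstein's inequality to $Y_i=g^+(U_i)$ with $x=16K_0h$. Since
$nh^2=\log n$,
\[
\PP\Bigl(\frac1n\sum_{i=1}^ng^+(U_i)>\E\,g(U_1)+17K_0h\Bigr)
\le\exp\Bigl(-\frac{256K_0^2\log n}{2K_0+32K_0^2}\Bigr)\le n^{-4}.
\]
On $D$ we have $g(V_i)\le g^+(U_i)$ for every $i$, and by (\ref{count}) there are
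at most $Kn$ choices of $g$. So, outside an event of probability at most
$Kn^{-3}$,
\[
\frac1n\sum_{i=1}^ng(V_i)-\E\,g(U_1)\le17K_0h\qquad\text{for all these }g .
\]
The left-hand side is $\pm(\tc^{\,\epsilon}_{j,k}-c^\epsilon_{j,k})$, and both
signs occur. The proposition holds with $A=17K_0$.\qed

\subsection{Two extensions}

\noindent\textbf{Other pseudo-observations.} The ranks enter only through the
bound on $\PP(D^c)$. Theorem~\ref{main} therefore holds for any random vectors
$V_i\in[0,1]^d$ such that $\PP(D^c)=O(n^{-3})$, whatever their dependence. This
covers direct observations $V_i=U_i$. It also covers the convention
$V_i^m=(R_i^m+1)/n$, in which the empirical distribution function replaces its
left limit.

\medskip
\noindent\textbf{Wavelets of bounded variation.} The Lipschitz condition serves
only to construct a majorant $g^+$ satisfying (\ref{three}). Suppose instead that
$\phi$ and $\psi$ have bounded variation, as in the Haar basis. Let $\tau(x)$ be
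the sum of their total variations on $(-\infty,x]$. Put $\eta=2^{j+1}h$ and
$\delta(x)=\tau(x+\eta)-\tau(x-\eta)$. Then $0\le\delta\le K$ and
$\int\delta=2\eta\,\tau(\infty)$. Redefine
\[
g^+(u)=g(u)+Kb\,\one_I(u)\sum_{m=1}^d\delta(2^ju_m-k_m).
\]
Changing one coordinate at a time shows that, for a suitable $K$, we have
$g(v)\le g^+(u)$ whenever $|v-u|\le2h$. We still have $|g^+|\le Kb\,\one_I$, and
$\E(g^+-g)(U_1)\le Kb\,2^{-jd}\eta\le Kh$ by (\ref{key}). So (\ref{three}) holds,
and Theorem~\ref{main} is valid for these wavelets as well.

\end{document}
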